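# Gravitational stability of large rotating AdS black holes in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the linearized Einstein equations on the Myers-Perry-AdS black hole with arbitrary rotation parameters in $D\ge5$ spacetime dimensions. We prove that there is no exponentially growing gravitational mode of any type when $r_h\ge6R$, where $r_h$ is the horizon radius and $R$ the AdS radius. The bound is independent of the dimension and of the angular momenta, and no symmetry of the perturbation is assumed. The proof does not separate variables. It writes the energy of a perturbation as a sum of three terms and shows that each is non-negative. For the simply rotating black hole of any size, we also exclude growing vector-type modes throughout the range $|a|\le r_h^2/R$.

## I. INTRODUCTION

The stability of a rotating AdS black hole is expected to depend on its angular velocities $\Omega_i$. Hawking and Reall [1] observed that if $|\Omega_i|R<1$, the Killing vector generating the horizon is timelike throughout the exterior. Matter obeying the dominant energy condition then cannot grow. Metric perturbations have no positive local energy density, so this argument does not cover them.

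In higher dimensions the problem was first studied in sectors where the metric behaves like a scalar field. Kunduri, Lucietti and Reall [2] treated tensor-type perturbations of black holes with equal angular momenta. Kodama, Konoplya and Zhidenko [3] treated those of the simply rotating black hole in $D\ge7$. They proved stability for $a\le r_h^2/R$ and found an instability numerically beyond this bound. Other sectors have been examined numerically [4–7] and in the large-$D$ expansion [8]. The separability of the perturbation equations has recently been extended much further [7,9].

On the unstable side there is a general theorem. Green, Hollands, Ishibashi and Wald [10] showed that the canonical energy of Hollands and Wald [11] takes negative values whenever the horizon Killing vector is spacelike somewhere outside the horizon. On the stable side, mode stability results exist in four dimensions, where the Teukolsky equation is available [12]. For $D\ge5$ we know of no proof that a rapidly rotating AdS black hole is stable against all gravitational perturbations.

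The purpose of this paper is to give such a proof. Our results are the following.

1. **Let $D\ge5$ and $r_h\ge6R$, and let the rotation parameters take any values in the regular range $|a_i|<R$. Then every growing mode of the linearized Einstein equations is pure gauge. Moreover, the canonical energy is non-negative for all compactly supported initial data satisfying the constraints.**
2. **A simply rotating black hole with $D\ge6$ and $|a|\le r_h^2/R$ has no growing vector-type mode other than pure gauge, whatever its size.**

The first is the main result. It is not a slow-rotation statement: as $|a_i|\to R$ at fixed $r_h$, the angular momentum diverges and $|\Omega_i|R\to1$. For large black holes it settles the scalar-type and vector-type sectors and the dimensions $D=5,6$, which were left open in [3]. It also removes the restriction to one plane of rotation.

Several ingredients are known. Bounding the Lichnerowicz operator by a curvature eigenvalue goes back to Koiso [13], and its spectrum on static Euclidean black holes was studied in [14]. Our Hardy inequality is a form of the $S$-deformation [15]. The horizon gauge is that of [11], and maximal slicing was used to make the kinetic energy positive in [16]. The new steps are an estimate that is uniform in the rotation and the dimension, and a construction that transfers this estimate to time-dependent perturbations of a non-static background.

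Section II describes the background, and Sec. III sets up the perturbation problem. Section IV proves the estimate for stationary tensors, and Sec. V derives the first result from it. Section VI proves the second result. Section VII discusses what remains open.

## II. BACKGROUND SOLUTION

We use the units $R=1$ and put $d=D-1$, so that $R_{ab}=-d\,g_{ab}$. We assume $r_h\ge6$ until Sec. VI.

### A. Metric

Let $\nu=[D/2]-1$, and let $\mu_1,\dots,\mu_{\nu+1}$ satisfy $\sum\mu_i^2=1$. For even $D$, we have $a_{\nu+1}=0$ and there is no angle $\phi_{\nu+1}$. The metric is [17]

$$
\begin{aligned}
ds^2={}&-W(1+r^2)dt^2+H\Big(Wdt-\sum_i\frac{a_i\mu_i^2d\phi_i}{1-a_i^2}\Big)^2+\frac{dr^2}{f}\\
&+\sum_i\frac{r^2+a_i^2}{1-a_i^2}(d\mu_i^2+\mu_i^2d\phi_i^2)-\frac1{W(1+r^2)}\Big(\sum_i\frac{r^2+a_i^2}{1-a_i^2}\mu_id\mu_i\Big)^2,
\end{aligned}\tag{1}
$$

where $W=\sum\mu_i^2/(1-a_i^2)$, $H=wf_0$, $f=(1-w)f_0$, and

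$$
w=\frac{2M}{P},\qquad P=r^{D-5-2\nu}(1+r^2)\prod_i(r^2+a_i^2),\qquad
\frac1{f_0}=\frac1{1+r^2}\sum_i\frac{\mu_i^2r^2}{r^2+a_i^2}.\tag{2}
$$

The horizon is at $w=1$.

For generic $a_i$, the $\mu_i$ can be replaced by coordinates $y_1,\dots,y_\nu$ with $|y_\alpha|<1$, in which [18]

$$
ds^2=-f\theta_0^2+\frac{dr^2}f+\sum_{\alpha>0}\Big(\frac{dy_\alpha^2}{Q_\alpha}+Q_\alpha\theta_\alpha^2\Big).\tag{3}
$$

For odd $D$ the sum contains one more index, with $y_\alpha\equiv0$ and no $dy_\alpha^2$ term. Put $z_0=-r^2$, $z_\alpha=y_\alpha^2$ and $Q_0=-f$. Then $\theta_\alpha=\sum_j\sigma_\alpha^{(j)}d\psi_j$, where the $\psi_j$ are Killing coordinates and $\sigma_\alpha^{(j)}$ is the $j$-th elementary symmetric polynomial in the $z_\beta$ with $\beta\ne\alpha$. The product $Q_\alpha\prod_{\beta\ne\alpha}(z_\beta-z_\alpha)$ depends only on $z_\alpha$.

We call the orthonormal frame of (3) the canonical frame. It splits into blocks labelled by $\alpha\ge0$, and we denote its timelike vector by $e_0$. We use this frame only for pointwise inequalities, which extend to all $a_i$ and all points by continuity.

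For $\alpha>0$, the $Q_\alpha=q_\alpha/(r^2+y_\alpha^2)$ are the partial fractions of $f_0$ as a function of $r^2$, with $q_\alpha\ge0$. Comparing with the $r^{-2}$ term of (2) at large $r$ gives

$$
\sum_{\alpha>0}q_\alpha=\sum_i\mu_i^2a_i^2+\Big(\sum_i\mu_i^2a_i^2\Big)^2-\sum_i\mu_i^2a_i^4\le1.\tag{4}
$$

Denoting $\partial_r$ by a prime, we define

$$
U=\frac{rP}{f_0}=r^{D-2-2\nu}\prod_{\alpha=1}^\nu(r^2+y_\alpha^2),\quad
\tau=\frac{rU'}U,\quad k=\frac{rP'}P,\quad
c_\alpha=\frac{r^2}{r^2+y_\alpha^2},\quad\epsilon=\frac1{1+r^2}.
$$

Then $\tau=\sum_Ic_I$, where $I$ runs over the $D-2$ directions in the blocks $\alpha>0$. Outside the horizon we have $\epsilon\le1/37$ and

$$
\begin{gathered}
1+r^2\le f_0\le\frac{(1+r^2)^2}{r^2},\qquad \frac{rf_0'}{f_0}\ge2-4\epsilon,\\
D-2-2\nu\epsilon\le\tau\le D-2,\qquad0\le r\tau'\le2\epsilon\tau,\qquad
k\ge\tau+1-4\epsilon\ge0.95\,d .
\end{gathered}\tag{5}
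$$

### B. Horizon

The horizon is generated by $K=\partial_t+\sum\Omega_i\partial_{\phi_i}$, where $\Omega_i=a_i(1+r_h^2)/(r_h^2+a_i^2)$, and its surface gravity $\kappa$ is positive. In the coordinates (3), $K\propto\sum r_h^{-2j}\partial_{\psi_j}$. Its dual one-form is therefore proportional to

$$
\Upsilon=\sum_{\alpha\ge0}\frac{Q_\alpha}{r_h^2+z_\alpha}\,\theta_\alpha.\tag{6}
$$

By (4), the speed $v$ of $K$ relative to $e_0$ obeys

$$
v^2=\frac1f\sum_{\alpha>0}\frac{(r^2-r_h^2)^2Q_\alpha}{(r_h^2+y_\alpha^2)^2}\le\frac{(r^2-r_h^2)^2}{r_h^4r^2f}.\tag{7}
$$

From (5) we have $r_h^2/r^2\ge w^{2/(0.95d)}$. Thus $1-r_h^2/r^2$ is bounded both by $1-w$ and by $2|\ln w|/(0.95d)$. Since $w\ln^2w\le(1-w)^2$, it follows that

$$
v\le\frac1{36},\qquad wv^2\le\frac{4(1-w)}{1296\,(0.95d)^2},\qquad\Gamma^4\le1.002,\tag{8}
$$

where $\Gamma=(1-v^2)^{-1/2}$. In particular $K$ is timelike, and we write $K=Vu$ with $u\cdot u=-1$.

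Let $\Sigma$ be the exterior part of the slice $t=0$. We denote its future unit normal by $n$, its lapse by $N$ and its extrinsic curvature by $\Pi$. The slice is maximal and asymptotically hyperbolic, $\Pi$ decays at infinity, and $n\cdot u$ is bounded. Near the bifurcation surface $\mathcal B=\partial\Sigma$ we use corotating Gaussian coordinates,

$$
ds^2=-N^2dt^2+d\rho^2+\sigma_{AB}(dx^A+N^Adt)(dx^B+N^Bdt).\tag{9}
$$

Here $N/\rho$, $N^A/\rho^2$ and $\sigma_{AB}$ are smooth in $(\rho^2,x)$, and $N/\rho=\kappa$ on $\mathcal B$.

If $\mathsf H$ is the mean curvature of the level sets of $\rho$, the Jacobi operator of $\mathcal B$ is

$$
\mathcal S=-\Delta_{\mathcal B}+\partial_\rho\mathsf H|_{\rho=0}.
$$

*This operator is positive definite.* To see this, note that $\sqrt{-g}/U$ is independent of $r$. The squared area element of the surfaces of constant $t$ and $r$ is therefore proportional to

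$$
\frac{U^2f}{N^2}=\frac{U^2f}{W(1+r^2)}+\frac{2Mr^2P}{(1+r^2)^2}.
$$

Both terms have positive $r$-derivative at $r_h$, the second because $k>2$. Hence the initial normal speed $\psi>0$ of the family $r=r_h+x^2$ satisfies $\mathcal S\psi>0$. This forces the lowest eigenvalue of $\mathcal S$ to be positive.

## III. GRAVITATIONAL PERTURBATIONS

### A. Boundary conditions

Let $E\gamma$ be twice the linearization of the Einstein tensor, including the cosmological term. A *growing mode* is a complex solution of $E\gamma=0$ with the following properties.

- It satisfies $\mathcal L_K\gamma=s\gamma$ with $\mathrm{Re}\,s>0$.
- It is smooth outside and on the future horizon.
- Both $\gamma$ and $\nabla\gamma$ are $O(r^{-d})$ in orthonormal frames adapted to the $t$ slices.

The last is the usual reflecting condition [10]. For a dependence $e^{-i\omega t+i\sum m_i\phi_i}$, we have $\mathrm{Re}\,s=\mathrm{Im}\,\omega$.

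We first impose the horizon gauge of [11] while keeping the mode form. The coordinates $(t_*,\rho^2,x^A)$, with $t_*=t+\kappa^{-1}\ln\rho$, are regular on the future horizon. A transverse displacement of $\mathcal B$ changes its outgoing null expansion through the operator $\mathcal S+2\Pi_\rho{}^A\partial_A$. The vector $\Pi_\rho{}^A$ is divergence-free, being a combination of the $\partial_{\phi_i}$ with axisymmetric coefficients. The operator thus has positive symmetric part and is invertible. The same operator applies to every horizon section of constant $t_*$, because these sections are related by isometries and converge to $\mathcal B$.

A gauge vector proportional to $e^{st_*}$ can therefore make the perturbed expansion of every section vanish. The Raychaudhuri equation has no first-order source, so the transverse null component of $K$ in the perturbed metric then lies in the kernel of the same operator. Hence $\gamma(K,K)=0$ on the horizon.

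Since $s\ne0$, a further gauge vector $e^{st_*}\xi^A\partial_A$ removes $\gamma(K,\partial_A)$ there. The perturbed expansion now equals $\frac s2\sigma^{AB}\gamma_{AB}$, so this trace also vanishes on the horizon.

From now on we identify $K$-invariant spacetime tensors with their values along $\Sigma$. We write $h_\Sigma$ for the pull-back of $h$ to $\Sigma$. Pointwise norms refer to the positive metric $g+2u\otimes u$, and integrals use the measure $d\mu=N\,d\mathrm{vol}_\Sigma$.

The data of a perturbation are $h=\gamma|_{t=0}$ and $\dot h=\mathcal L_K\gamma|_{t=0}$. We call them *admissible* if they are smooth off $\mathcal B$, satisfy the linearized constraints, and obey

$$
\begin{gathered}
h,\ \nabla h,\ \dot h/N\in L^2(d\mu),\\
|h|+|\dot h|+\rho|\nabla h|=O(\rho^\varsigma),\qquad\sigma^{AB}h_{AB}=O(\rho^{1+\varsigma})\qquad(\rho\to0)
\end{gathered}\tag{10}
$$

for some $\varsigma>0$. Compactly supported solutions of the constraints are admissible. So is a growing mode in the above gauge, with $\varsigma=\mathrm{Re}\,s/\kappa$, because $|dt_*|\sim\rho^{-1}$ and $|d\rho^2|\sim\rho$.

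### B. Energy integral

Write $E=E_0+E_1\mathcal L_K+E_2\mathcal L_K^2$ and $\langle h,h'\rangle=\int h_{ab}h'^{ab}d\mu$. Since $E$ is formally self-adjoint, $E_0$ and $E_2$ are symmetric and $E_1$ is antisymmetric. Define

$$
I(h)=\langle h,E_0h\rangle,\qquad
G(h)=\langle h,E_2h\rangle=\int\frac{|h_\Sigma|^2-(\mathrm{tr}\,h_\Sigma)^2}{N^2}\,d\mu .\tag{11}
$$

In $G$, the norm and trace are those of $\Sigma$. We always use $I$ in the form containing only first derivatives, and we denote the associated bilinear forms by the same letters. The energy integral is

$$
\mathcal E=I(h)+G(\dot h).\tag{12}
$$

It is the Noether energy of the quadratic action. For compactly supported data it is a positive multiple of the canonical energy.

Let $\mathcal H$ be the space of invariant symmetric tensors with $h,\nabla h\in L^2$. Let $\mathcal H_0$ be the smaller space whose norm also includes $\|h/N\|_{L^2}$. Smooth tensors compactly supported off $\mathcal B$ are dense in both. For $\mathcal H$ this follows by truncation and a logarithmic cutoff, since $d\mu\sim\rho\,d\rho$.

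The form $I$ is bounded on $\mathcal H$. By density, every $\mathcal L_\xi g\in\mathcal H$ with invariant $\xi$ lies in its kernel. The forms of $E_1$ and $E_2$ are bounded on $\mathcal H_0$.

For a growing mode, $h\in\mathcal H_0$ and $\dot h=sh$. We pair its equation with $\bar s\bar h$ and take the real part. The $E_1$ term drops out, leaving

$$
(\mathrm{Re}\,s)\,\big[I(\bar h,h)+|s|^2G(\bar h,h)\big]=0.\tag{13}
$$

Thus the energies of the real and imaginary parts of a growing mode add up to zero.

We shall also use the freedom to change the lapse and shift. For an invariant vector $\beta$, put $\eta_\beta=dt\otimes\beta+\beta\otimes dt$. These are exactly the tensors with vanishing pull-back to $\Sigma$. Expanding the identity $E(\mathcal L_{e^{st}\beta}g)=0$ in powers of $s$ gives

$$
E_0\eta_\beta=-E_1\mathcal L_\beta g,\qquad E_1\eta_\beta=-E_2\mathcal L_\beta g,\qquad E_2\eta_\beta=0.\tag{14}
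$$

The constraints say that $\langle\eta_\beta,E_0h+E_1\dot h\rangle=0$ for compactly supported $\beta$. Therefore

$$
I(\eta_\beta,\eta_{\beta'})=-G(\mathcal L_\beta g,\mathcal L_{\beta'}g),\qquad
I(\eta_\beta,h)=-G(\mathcal L_\beta g,\dot h).\tag{15}
$$

By continuity these relations hold whenever $\eta_\beta,\eta_{\beta'}\in\mathcal H_0$.

## IV. ANALYTIC STUDY OF STATIONARY TENSORS

Split a symmetric tensor as $p=p_++p_-$. The *odd* part $p_-$ consists of the components with one index along $u$ and one orthogonal to it. We call $p$ *even* if $p_-=0$. In this section we prove that

$$
I(p)\ge\frac1{20}\int|p|^2d\mu\quad\text{for every even, transverse and traceless }p\in\mathcal H.\tag{16}
$$

### A. Effective potential

Let $C(p,p)=C_{acbd}p^{ab}p^{cd}$, where $C$ is the Weyl tensor. For transverse traceless $p$,

$$
I(p)=\int\big[\nabla_cp_{ab}\nabla^cp^{ab}-2C(p,p)-2p_{ab}p^{ab}\big]d\mu.
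$$

Write the even tensor as $p=\mathsf p-p_*u\otimes u$, with $\mathsf p$ orthogonal to $u$. Let $i,j$ label directions orthogonal to $u$. Since $K$ is Killing, the vorticity $\varpi_{ij}=\nabla_iu_j$ is antisymmetric.

Only two pieces of $\nabla p$ enter the gradient term with a negative sign. One is the odd part of $\nabla_ip$, which has components $-\varpi(\mathsf p-p_*\mathbb 1)$. The other is the even part of $\nabla_up$, which equals $-[\varpi,\mathsf p]$ because $\mathcal L_Kp=0$. The operator norm of $\varpi$ is at most $|\varpi|/\sqrt2$, so these pieces subtract at most

$$
2|\varpi(\mathsf p-p_*\mathbb 1)|^2+|[\varpi,\mathsf p]|^2
\le|\varpi|^2\big[(|\mathsf p|+\sqrt2|p_*|)^2+2|\mathsf p|^2\big]\le4|\varpi|^2|p|^2.
$$

The even part of $\nabla_ip$ contributes at least $\big|\nabla|p|\big|^2$.

Now choose the vector field

$$
X=\frac{\varphi}{r}\nabla r,\qquad\varphi=\tau+\frac17 .
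$$

Integrating $\big|\nabla|p|+X|p|\big|^2\ge0$ by parts, we obtain

$$
I(p)\ge\int\mathcal V|p|^2d\mu,\qquad
\mathcal V=\nabla\!\cdot\!X-|X|^2-2-4|\varpi|^2-\mathcal C.\tag{17}
$$

Here $\mathcal C$ is the pointwise maximum of $2C(p,p)/|p|^2$ over even traceless tensors. Since $\nabla\!\cdot\!X=U^{-1}[(P-2M)\varphi]'$ and $\varphi'\ge0$,

$$
\frac{r^2}{f_0}\big(\nabla\!\cdot\!X-|X|^2\big)\ge\varphi k-(1-w)\varphi^2.\tag{18}
$$

### B. The curvature term

The curvature of (3) was computed in [19], Eqs. (2.21) and (3.12). In the canonical frame the Weyl tensor has two kinds of components.

- A frame two-plane with legs in the blocks $\alpha$ and $\beta$ has sectional Weyl curvature $A_{\alpha\beta}$.
- For two distinct two-dimensional blocks, $C_{\alpha\hat\alpha\beta\hat\beta}=2C_{\alpha\beta\hat\alpha\hat\beta}=2C_{\alpha\hat\beta\beta\hat\alpha}=2B_{\alpha\beta}$, where a hat marks the second leg of a block.

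Substituting $H=2Mr/U$ in those formulas gives, in units of $H/r^2$ and for distinct $\alpha,\beta>0$,

$$
\begin{gathered}
A_{00}=\tfrac12[\tau(\tau-1)-r\tau'],\qquad A_{0\alpha}=-\tfrac12c_\alpha(\tau-3+2c_\alpha),\\
A_{\alpha\alpha}=c_\alpha(4c_\alpha-3),\qquad A_{\alpha\beta}=c_\alpha c_\beta,\\
|B_{0\alpha}|=\frac{|y_\alpha|}{2r}c_\alpha(\tau-1+2c_\alpha),\qquad
|B_{\alpha\beta}|=\frac{|y_\alpha y_\beta|}{r^2}c_\alpha c_\beta .
\end{gathered}
$$

Let $\|p\|^2$ be the sum of the squares of the canonical components of $p$. We claim that every traceless $p$ satisfies

$$
2C(p,p)\le\Lambda\frac H{r^2}\|p\|^2,\qquad\Lambda=(\tau-1+\epsilon)(\tau+2).\tag{19}
$$

The form $C(p,p)$ does not mix the traceless parts of the diagonal blocks, the off-diagonal blocks, and the block traces. On the first two kinds, the coefficient of $\|p\|^2$ in $2C(p,p)$ is at most $2|A_{\alpha\alpha}|$ and $2|A_{\alpha\beta}|+6|B_{\alpha\beta}|$ respectively, with $\alpha,\beta\ge0$. By (5), all of these are at most $\tau(\tau-1)<\Lambda$.

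For the block traces, let $p^a{}_b$ have the eigenvalue $x$ on block $0$ and the eigenvalues $x_I$ on the other directions. Put $\xi_I=x_I-x$. Since $C$ is traceless, we may subtract $xg$ from $p$, and we find

$$
\frac{r^2}HC(p,p)=\Big(\sum c_I\xi_I\Big)^2-\sum c_I^2\xi_I^2-3\sum c_I(1-c_I)\xi_I^2
\le\frac{D-3}{D-2}\Big(\sum c_I\xi_I\Big)^2.
$$

The Cauchy–Schwarz inequality gives $(\sum c_Ix_I-\tau x)^2\le(\tau+\tau^2/2)\|p\|^2$. Also $\frac{D-3}{D-2}\tau\le\tau-1+\epsilon$. This proves (19).

For even $p$, the tensor $p-p_*g$ annihilates $u$ and has operator norm at most $\sqrt2|p|$. The part of $e_0$ orthogonal to $u$ has length $\Gamma v$. Summing over the spatial canonical vectors $e_j$, we therefore have

$$
\|p\|^2=|p|^2+4\sum_jp(e_0,e_j)^2\le(1+8\Gamma^4v^2)|p|^2.
$$

With (8) and $\Lambda\le d^2$, this yields

$$
\frac{r^2}{f_0}\,\mathcal C\le\Lambda w+0.03(1-w).\tag{20}
$$

### C. The vorticity term

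The definition of $\theta_\alpha$ gives

$$
d\theta_\alpha=\sum_{\beta\ne\alpha}\frac{dz_\beta\wedge(\theta_\alpha-\theta_\beta)}{z_\beta-z_\alpha}.
$$

Also $\partial Q_\alpha/\partial z_\beta=-Q_\alpha/(z_\beta-z_\alpha)$ for $\beta\neq\alpha$. The terms of $d\Upsilon$ that mix blocks therefore cancel, and

$$
d\Upsilon=\Phi'\,dr\wedge\theta_0+\sum_{\alpha=1}^\nu\frac{\partial\Phi}{\partial y_\alpha}dy_\alpha\wedge\theta_\alpha,\qquad
\Phi=\sum_{\alpha\ge0}\frac{Q_\alpha}{r_h^2+z_\alpha}=1+\frac{H_h-H}{r^2-r_h^2}.
$$

Here $H_h=H|_{r_h}=f_0|_{r_h}$, and the last equality uses the partial fractions of $f_0$.

The one-form $\Upsilon$ has length $\sqrt f/[\Gamma(r^2-r_h^2)]$. Up to sign, $2\varpi$ is the restriction of $d\Upsilon$ to $u^\perp$, divided by this length. It follows that

$$
|\varpi|^2\le2\Gamma^4\Big(v^2F_0^2+\sum_{\alpha=1}^\nu F_\alpha^2\Big),
$$

where

$$
F_0=\frac1{2\sqrt f}\Big[H'+\frac{2r(H_h-H)}{r^2-r_h^2}\Big],\qquad
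F_\alpha=\frac{y_\alpha}{\sqrt f}\Big[\frac{H_h}{r_h^2+y_\alpha^2}-\frac H{r^2+y_\alpha^2}\Big].
$$

Since $H'<0$ and $H''>0$, the function $H$ is decreasing and convex in $r^2$. The bracket in $F_0$ thus lies between zero and its second term. Moreover $H_h-H\le(1-w)H_h$, because $f_0$ increases. Using (7),

$$
v|F_0|\le\frac{H_h-H}{r_h^2f}\le\Big(\frac{37}{36}\Big)^2\epsilon .
$$

Next, $-r\partial_r\ln[H/(r^2+y_\alpha^2)]$ is positive and at most $\tau+1\le1.03k$. The ratio of the second term to the first in $F_\alpha$ therefore lies between $w^{1.03}$ and $1$. Hence

$$
|F_\alpha|\le1.03\Big(\frac{37}{36}\Big)^2\sqrt{\epsilon(1-w)} .
$$

Combining these bounds gives

$$
4|\varpi|^2\le10\nu\epsilon(1-w)+0.01.\tag{21}
$$

### D. Behavior of the potential

Insert (18), (20) and (21) into (17), and use $r^2/f_0\le1-\epsilon$. The result is

$$
\frac{r^2}{f_0}\mathcal V\ge w\,m_1+(1-w)\,m_0,
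$$

with

$$
m_1=\varphi k-\Lambda-2(1-\epsilon)-0.01,\qquad
m_0=\varphi(k-\varphi)-2(1-\epsilon)-10\nu\epsilon-0.04.
$$

When we use $k\ge\tau+1-4\epsilon$ in $m_1$, the terms of order $\tau^2$ cancel:

$$
m_1\ge\tau\Big(\frac17-5\epsilon\Big)+\frac{1-4\epsilon}7-0.01>0.11 .
$$

For $m_0$ we use $k-\varphi\ge\frac67-4\epsilon$. If $D=5$, then $\nu=1$ and

$$
m_0\ge\Big(\frac{22}7-2\epsilon\Big)\Big(\frac67-4\epsilon\Big)-2.04-8\epsilon
\ge\frac{132}{49}-2.04-\frac{156}{259}>0.05 .
$$

If $D\ge6$, we have $\varphi\ge0.97(D-2)$, $k-\varphi\ge0.74$ and $10\nu\epsilon\le0.14(D-2)$. Then

$$
m_0\ge0.57(D-2)-2.04>0.2 .
$$

Thus $\mathcal V\ge1/20$ everywhere outside the horizon, which proves (16).

## V. POSITIVITY OF THE ENERGY

We now reduce general admissible data to the tensors covered by (16). Changes of lapse, shift and gauge must be supplemented by a displacement of $\mathcal B$, which contributes a third term to the energy.

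### A. An identity for the energy

Write $n\propto u+\mathsf v$ with $\mathsf v\perp u$ and $|\mathsf v|<1$. Near $\mathcal B$ we have $\mathsf v=O(\rho)$. Define

$$
\Theta=\frac{u\otimes u-\mathsf v\otimes\mathsf v}{1+|\mathsf v|^2}.
$$

This tensor is even and has trace $-1$. It is proportional to the symmetric product of $n$ and $u-\mathsf v$, so $\Theta_\Sigma=0$.

Let $Y_j$ be the eigenfunctions on $\mathcal B$, with $(d-\Delta_{\mathcal B})Y_j=\lambda_j^2Y_j$. Fix a cutoff function $\mathsf c$ with small support, equal to $1$ near $0$. We extend $b=\sum b_jY_j\in H^1(\mathcal B)$ to $\tilde b=\sum b_j\mathsf c(\lambda_j\rho)Y_j$, and define

$$
\eta_{\beta_b}=\frac{\tilde b}N\Theta,\qquad
\zeta_b=\frac{\tilde b\nabla\rho-\rho\nabla\tilde b}{2\kappa},\qquad
h_b=\eta_{\beta_b}+\mathcal L_{\zeta_b}g.\tag{22}
$$

The singular parts of the two terms in $h_b$ cancel. Indeed, (9) gives $\nabla\nabla\rho=-\kappa\Theta/N+O(\rho)$, so

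$$
h_b=O(\rho)\,\tilde b-\kappa^{-1}\rho\,\nabla\nabla\tilde b.
$$

Similarly, $\beta_b=-\frac12\tilde b\,[n+2N^{-1}N^A\partial_A+O(\rho^2)]$ and $2N\Pi=-\mathcal L_{N^A\partial_A}g_\Sigma$. The terms of order one in $(\mathcal L_{\beta_b}g)_\Sigma$ cancel, leaving $O(\rho)(|\tilde b|+|\nabla\tilde b|)$. Rescaling $\rho$ by $\lambda_j$ in each term of $\tilde b$ now gives

$$
\|h_b\|_{\mathcal H_0}+\|N^{-1}(\mathcal L_{\beta_b}g)_\Sigma\|_{L^2}\le\text{const}\,\|b\|_{H^1(\mathcal B)}.\tag{23}
$$

Let $(h,\dot h)$ be real admissible data. Take any $\eta_{\beta_0}\in\mathcal H_0$, any $b\in H^1(\mathcal B)$ and any invariant $\xi_0$ with $\mathcal L_{\xi_0}g\in\mathcal H$. Put

$$
p=h+\eta_{\beta_0}+h_b+\mathcal L_{\xi_0}g,\qquad\beta=\beta_0+\beta_b.\tag{24}
$$

We claim that

$$
\boxed{\ \mathcal E=I(p)+G(\dot h+\mathcal L_\beta g)+\frac1\kappa\int_{\mathcal B}b\,\mathcal Sb\ }\tag{25}
$$

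The cross term $I(\eta_{\beta_0},h_b)=-G(\mathcal L_{\beta_0}g,\mathcal L_{\beta_b}g)$ follows from (14) and density. In view of (15), it remains to prove

$$
I(h,h_b)=-G(\dot h,\mathcal L_{\beta_b}g),\qquad
I(h_b)=-G(\mathcal L_{\beta_b}g)-\frac1\kappa\int_{\mathcal B}b\,\mathcal Sb.\tag{26}
$$

By (23) we may assume that $b$ is a finite sum, so that $\tilde b=b$ near $\mathcal B$.

The leading part of $E_0$ at $\rho=0$ is that of the flat metric $-\kappa^2\rho^2dt^2+d\rho^2+dx^2$, acting on tensors independent of $x$. The remainder is smaller by a factor $\rho$. This model operator has two properties that we need.

- If the argument has only $(t,\rho)$ components, the result is proportional to $\sigma_{AB}$.
- If $T$ is the $\sigma$-trace of the argument, the $(t,\rho)$ components of the result are $g_{ab}\Box T-\nabla_a\nabla_bT$. In particular its $\rho\rho$ component is $\rho^{-1}\partial_\rho T$.

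Put $Y=E_0h_b=E_0\eta_{\beta_b}$, which is divergence-free, and $\mathsf j=1-\mathsf c(\rho/\rho_0)$. For any $h'\in\mathcal H_0$ we have $I(h',h_b)=\lim_{\rho_0\to0}\langle h',\mathsf jY\rangle$.

The commutator $[E_0,\mathsf j]\eta_{\beta_b}$ is supported where $\rho\sim\rho_0$. By the first property it equals $O(\rho^{-3})\sigma_{AB}+O(\rho^{-2})$. Its pairing with $h$ is therefore $O(\rho_0^\varsigma)$, by (10). The pull-back of $\mathcal L_{\mathsf j\beta_b}g-\mathsf j\mathcal L_{\beta_b}g$ is $O(1)$ and has the same support. Its $G$-pairings with $\dot h$ and with $\mathcal L_{\beta_b}g$ thus tend to zero.

Applying (14) and (15) to $\mathsf j\beta_b$ now gives the first relation in (26). It also gives $\langle\mathsf j\eta_{\beta_b},Y\rangle\to-G(\mathcal L_{\beta_b}g)$.

Finally, $\sigma^{AB}(h_b)_{AB}=\kappa^{-1}\rho\,\mathcal Sb+O(\rho^2)$. The second property gives $NY_{\rho\rho}\to\mathcal Sb$, and hence

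$$
\langle\mathsf j\mathcal L_{\zeta_b}g,Y\rangle=-2\int Y(\nabla\mathsf j,\zeta_b)\,d\mu\ \longrightarrow\ -\frac1\kappa\int_{\mathcal B}b\,\mathcal Sb .
$$

This proves (26), and so (25).

### B. Two scalar equations

The linearized scalar curvature is $\delta R(h)=\nabla^a\nabla^bh_{ab}-\Box\,\mathrm{tr}\,h+d\,\mathrm{tr}\,h$. Let $\vartheta(h)$ be the change in the mean curvature of $\Sigma$ caused by an invariant perturbation $h$. The map $\vartheta$ is bounded from $\mathcal H$ to $L^2$, and

$$
\vartheta(\eta_\beta)=-\frac{\mathrm{tr}(\mathcal L_\beta g)_\Sigma}{2N},\qquad
\vartheta(\mathcal L_\xi g)=J\xi^\perp,\qquad J=\Delta_\Sigma-|\Pi|^2-d,\tag{27}
$$

where $\xi^\perp=-n\cdot\xi$. Taking $\xi=K$ shows that $JN=0$. We need two existence statements, in each of which the solution depends linearly and boundedly on the source.

**(a)** For $\Psi\in\mathcal H_0$ there is a function $\psi=\tilde b+N\psi_0$, with $b\in H^1(\mathcal B)$ and $\psi_0\Theta\in\mathcal H_0$, such that $\delta R(\Psi+\psi\Theta/N)=0$.

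**(b)** For $F\in L^2(d\mu)$ there is a solution of $J\chi=F$ vanishing on $\mathcal B$. The function $\chi$ with its first two derivatives on $\Sigma$, and $\chi/N$ with its first derivatives, lie in $L^2(d\mu)$. In particular $\mathcal L_{\chi n}g\in\mathcal H_0$.

To prove these, note that for invariant test functions $\phi$,

$$
\int\phi\,\delta R(\psi\Theta/N)\,d\mu=\int\psi\,L\phi\,d\mathrm{vol}_\Sigma,\qquad
L=(g^{ab}+\Theta^{ab})\nabla_a\nabla_b-d.
$$

The operator $L$ is uniformly elliptic on $\Sigma$. Its $u\otimes u$ coefficient is $O(\rho^2)$, so it has no singular term at $\mathcal B$. Both $L$ and $J$ extend smoothly to the double of $\Sigma$ across $\mathcal B$. We equip the double with a smooth positive reflection-symmetric measure that equals $d\mu$ near infinity.

For $\phi$ supported near infinity, integration by parts gives

$$
\begin{aligned}
-\int\phi L\phi\,d\mu&=\int\big[(g+\Theta)(\nabla\phi,\nabla\phi)+(d-\tfrac12\nabla_a\nabla_b\Theta^{ab})\phi^2\big]d\mu,\\
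-\int\phi J\phi\,d\mu&=\int\big[|\nabla_\Sigma\phi|^2+\tfrac12(|\Pi|^2+d)\phi^2\big]d\mu .
\end{aligned}
$$

The tensor $\Theta$ is tangent to the level sets of $r$ and has trace $-1$. Hence $\nabla_a\Theta^{ab}=\nabla^b\ln r+O(1/r)$, and $\nabla_a\nabla_b\Theta^{ab}\to d$. Both forms are therefore coercive near infinity.

Together with Gårding's inequality on compact sets, this shows that $L$ and $J$ are Fredholm of index zero from $H^1$ to its dual. An element of either kernel tends to zero at infinity, and so vanishes by the maximum principle. Both operators are thus invertible. We apply the inverse of the adjoint of $L$ to the reflection-even extension of the source in (a), and the inverse of $J$ to the reflection-odd extension in (b). This gives weak solutions, which have the stated properties away from $\mathcal B$ by interior elliptic estimates.

It remains to examine $\rho\to0$. There both operators differ from $\partial_\rho^2+\Delta_{\mathcal B}-d$ by $O(\rho^2)\partial^2+O(\rho)\partial$ and, for $J$, by a bounded potential. We localize near $\mathcal B$ and move these differences to the source. They belong to the weighted spaces below because the solutions are in $H^1(d\rho)$. In (b) we also use the scaled interior estimate $\rho\,\partial^2\chi\in L^2(d\rho)$. Expanding in the $Y_j$ and putting $x=\lambda_j\rho$ reduces each problem to a fixed ODE.

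In case (a) the ODE is

$$
-A''+A=-F_1'+F_0,\qquad(A'-F_1)(0)=0,\qquad F_0,F_1\in L^2(dx/x).
$$

The Green function bounds $|A|+|A'-F_1|$ by a multiple of $\int e^{-|x-x'|}|F(x')|dx'$. For $x\le1$, the relation $(A'-F_1)'=A-F_0$ further gives $|A'-F_1|\le\text{const}\,x\|F\|$. Thus

$$
|A(0)|^2+\int\big(|A'|^2+|A-A(0)\mathsf c|^2\big)\frac{dx}x\le\text{const}\int|F|^2\frac{dx}x .
$$

Summing over $j$ gives $b=\psi|_{\mathcal B}\in H^1(\mathcal B)$ and $\partial(\psi-\tilde b)\in L^2(d\rho/\rho)$. Hardy's inequality then gives $\psi-\tilde b\in L^2(d\rho/\rho^3)$. This proves (a).

In case (b) the ODE is

$$
A''-A=F,\qquad A(0)=0,\qquad F\in L^2(x\,dx).
$$

Its Green function is at most $\min(x,x',1)e^{-|x-x'|}$ in absolute value. This bounds $A$ and $A/x$ in $L^2(x\,dx)$. The equation then bounds $A''$, and an integration by parts bounds $A'$. The identity $(A/x)'=\int_0^1\theta A''(\theta x)\,d\theta$ bounds $(A/x)'$. Summing over $j$ proves (b).

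We also need a uniqueness statement.

**(c)** Let $\xi$ be an invariant vector with $\xi/N\in L^2(d\mu)$ near infinity. Suppose that $\xi^\perp$ is in $H^1(d\rho)$ near $\mathcal B$ and vanishes on $\mathcal B$. If $J\xi^\perp=0$ and $(\mathcal L_\xi g)_\Sigma=0$, then $\xi=0$.

Indeed, local elliptic estimates give $|\xi|=O(r^{1/2})$. Comparing $\pm\xi^\perp$ with small multiples of $N$, the maximum principle gives $\xi^\perp=0$. Then $\xi$ is a Killing vector of $\Sigma$, and hence a Jacobi field along every geodesic. Take a complete geodesic lying far out, where the curvature is below $-1/2$. A nonzero Jacobi field grows at least like $e^{\ell/\sqrt2}$ with the length $\ell$ towards one end, which is faster than $r^{1/2}$. So $\xi$ vanishes on an open set, and therefore everywhere.

### C. Reduction to an even transverse traceless tensor

We now choose the quantities in (24) so that $p$ is even, transverse and traceless, and $(\dot h+\mathcal L_\beta g)_\Sigma$ is traceless.

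We use the auxiliary Riemannian metric $\hat g=V^2d\hat t^2+(g+u\otimes u)_\Sigma$, where $\hat t$ has period $2\pi/\kappa$. By (9) it is smooth on $\mathbb R^2\times S^{D-2}$, and it is complete with bounded geometry. Even tensors in $\mathcal H$ correspond to $H^1$ tensors invariant under translation and reflection of $\hat t$. The correspondence replaces $-u\otimes u$ by $V^2d\hat t^2$, and it preserves trace and divergence.

For an invariant vector $\zeta\perp u$, the even part of $\mathcal L_\zeta g$ corresponds to $\mathcal L_\zeta\hat g$. Its odd part has the components $-2\varpi_{ij}\zeta^j$. On such vectors the Ricci tensor of $\hat g$ is

$$
\hat R_{ij}=-d\,\delta_{ij}-2\varpi_{ik}\varpi_{jk},
$$

which is uniformly negative. By the Lax–Milgram lemma and elliptic regularity, $\hat\Delta+\widehat{\rm Ric}$ is an isomorphism from $H^2$ to $L^2$ on these vectors. This is the operator by which $\zeta$ changes the de Donder vector $\nabla^a(p_{ab}-\frac12g_{ab}\mathrm{tr}\,p)$ of an even tensor.

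Given $\Psi\in\mathcal H_0$, perform the following three steps.

1. Find $\psi=\tilde b+N\psi_0$ from (a).
2. Find the vector $\zeta_0\perp u$ in $H^2$ for which the even part of
$$
p=\Psi+\psi_0\Theta+h_b+\mathcal L_{\zeta_0}g=\Psi+\frac\psi N\Theta+\mathcal L_\zeta g,\qquad\zeta=\zeta_0+\zeta_b,
$$
has vanishing de Donder vector. Put $Z=(\mathcal L_\zeta g)_-$.
3. Use (b) to solve
$$
J\chi=\vartheta\Big(\Psi+\frac\psi N\Theta-h\Big)-\frac{\mathrm{tr}\,\dot h_\Sigma}{2N}.
$$
The source lies in $L^2$ by (23) and (27).

For a symmetric tensor $q$ on $\Sigma$, let $\mathsf Eq$ be the invariant tensor that annihilates $K$ and has pull-back $q$. It is even. We impose on $\Psi$ the equation

$$
\Psi=\mathsf E\big(h_\Sigma+2\chi\Pi+Z_\Sigma\big)-Z.\tag{28}
$$

Suppose first that (28) holds. Its odd part says $\Psi_-=-Z$, so $p$ is even. Steps 1 and 2 then give $(\Box-2d)\,\mathrm{tr}\,p=0$. Pairing this with $\mathrm{tr}\,p$ shows that $\mathrm{tr}\,p=0$. Hence $p$ is transverse and traceless.

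The pull-back of (28) says that

$$
\eta_{\beta_0}:=\Psi+\psi_0\Theta-h-\mathcal L_{\chi n}g\in\mathcal H_0
$$

has vanishing pull-back. Thus $p$ has the form (24) with $\xi_0=\zeta_0+\chi n$. By (27), step 3 says that $(\dot h+\mathcal L_\beta g)_\Sigma$ is traceless. Equations (25), (16) and (11) therefore give

$$
\mathcal E\ge\frac1{20}\int|p|^2d\mu+\int\frac{|(\dot h+\mathcal L_\beta g)_\Sigma|^2}{N^2}d\mu+\frac1\kappa\int_{\mathcal B}b\,\mathcal Sb\ \ge0.\tag{29}
$$

We now show that (28) always has a solution. Its right-hand side is affine in $\Psi$, and depends on $\Psi$ only through $\chi\Pi$ and $\varpi\zeta$. Both give compact maps of $\mathcal H_0$ into itself, for the following reasons.

- The $\mathcal H_0$ norm of $\mathsf E(\chi\Pi)$ involves only $\chi$, $\chi/N$ and $\nabla_\Sigma\chi$, with coefficients that decay at infinity. By (b), one more derivative of each is controlled, so Rellich's theorem applies.
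- The vorticity is $O(\rho)$ at $\mathcal B$ and decays at infinity together with its derivatives. Hence $\zeta_0\mapsto(\mathcal L_{\zeta_0}g)_-$ is compact from $H^2$ to $\mathcal H_0$.
- The $\mathcal H_0$ norm of $(\mathcal L_{\zeta_b}g)_-$ is bounded by a multiple of $\|b\|_{L^2(\mathcal B)}$, while $b$ is controlled in $H^1(\mathcal B)$.

By the Fredholm alternative, it suffices to show that $h=\dot h=0$ forces $\Psi=0$. In that case (29) gives $p=0$, $b=0$ and $(\mathcal L_\beta g)_\Sigma=0$. Then $\mathcal L_{\xi_0}g=-\eta_\beta$, so $(\mathcal L_{\xi_0}g)_\Sigma=0$, and (27) gives $J\xi_0^\perp=0$.

The boundary condition in (c) holds because $n\cdot\zeta_0=O(\rho)\zeta_0$. Hence $\zeta_0+\chi n=0$. Since $\zeta_0\perp u$ and $n\cdot u\ne0$, both $\chi$ and $\zeta_0$ vanish, and (28) gives $\Psi=0$.

Thus (29) holds for all admissible data. In particular, the canonical energy of compactly supported data is non-negative.

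### D. Absence of growing modes

Apply the construction to the real and imaginary parts of a growing mode. By (13), every term in (29) vanishes. With complex $\beta$ and $\xi_0$, we obtain $b=0$ and

$$
h=-\eta_\beta-\mathcal L_{\xi_0}g,\qquad(sh+\mathcal L_\beta g)_\Sigma=0.
$$

Put $\beta'=s\xi_0-\beta$. These relations become

$$
\gamma+\mathcal L_{e^{st}\xi_0}g=e^{st}\eta_{\beta'},\qquad(\mathcal L_{\beta'}g)_\Sigma=0 .
$$

The second allows us to write $\mathcal L_{\beta'}g=\eta_{\beta''}$ for some $\beta''$. By (14), the equation $E(e^{st}\eta_{\beta'})=0$ reduces to $E_2\mathcal L_{\beta''}g=0$, that is, $(\mathcal L_{\beta''}g)_\Sigma=0$. Equation (27) then gives $J\beta'^\perp=\vartheta(\eta_{\beta''})=0$.

Since $\eta_\beta\in\mathcal H_0$, the vector $\beta'$ satisfies the boundary conditions of (c). Hence $\beta'=0$, and

$$
\gamma=-\mathcal L_{e^{st}\xi_0}g
$$

throughout the exterior. The vector $\xi_0$ is smooth there because $\gamma$ is. This completes the proof of the first result.

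## VI. VECTOR PERTURBATIONS OF THE SIMPLY ROTATING BLACK HOLE

We now drop the assumption $r_h\ge6$ and keep only one rotation parameter $a$, with $|a|<1$ and $D\ge6$. The metric is a warped product of a four-dimensional base and a sphere $S^{D-4}$ of radius $S=r\cos\theta$ [3]. In this sector the argument of Hawking and Reall can be applied directly.

Let $\mathbb V_i$ be a vector harmonic of degree $l\ge1$ on the sphere, whose covariant derivative we denote by $\hat D$. A vector-type perturbation has the form

$$
\gamma_{ab}=0,\qquad\gamma_{ai}=S^2f_a\mathbb V_i,\qquad\gamma_{ij}=2S^2H_T\hat D_{(i}\mathbb V_{j)},
$$

where we set $H_T=0$ for $l=1$. In terms of $\mathcal A_a=f_a-\partial_aH_T$ and its field strength $\mathcal F_{ab}$, the Einstein equations on the base read [20]

$$
\nabla^b(S^{D-2}\mathcal F_{ba})=m_VS^{D-4}\mathcal A_a,\qquad m_V=(l-1)(l+D-4)\ge0.
$$

This is a weighted Proca equation. Its stress tensor

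$$
T_{ab}=S^{D-2}\big(\mathcal F_{ac}\mathcal F_b{}^c-\tfrac14g_{ab}\mathcal F^2\big)+m_VS^{D-4}\big(\mathcal A_a\mathcal A_b-\tfrac12g_{ab}\mathcal A^2\big)
$$

obeys the dominant energy condition. Since $K$ preserves $S$, the current $T_{ab}K^b$ is conserved.

With $y=a\cos\theta$, the speed of $K$ in the canonical frame is given by

$$
v^2=\frac{(r^2-r_h^2)^2(a^2-y^2)(1-y^2)}{(r_h^2+y^2)^2\Delta},\qquad
\Delta=(r^2+a^2)(1+r^2)-\frac{2M}{r^{D-5}}.
$$

For $r>r_h$ we have $\Delta\ge(r^2-r_h^2)(r^2+r_h^2+1+a^2)>(r^2-r_h^2)^2$. Hence $K$ is timelike there whenever $|a|\le r_h^2$.

A smooth vector-type perturbation vanishes at $S=0$, because the symmetric tensors at a fixed point of the rotation group contain no vector harmonics. Thus $\mathcal A$ and $S\mathcal F$ are bounded there, and no energy flows through $S=0$. The flux through a surface of large $r$ is $O(r^{2-D})$. The energy on spacelike slices crossing the future horizon is therefore finite, non-negative and non-increasing.

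For a growing mode, the sum of the energies of its real and imaginary parts is proportional to $e^{2t\,\mathrm{Re}\,s}$, so it must vanish. This gives $\mathcal F=0$ and $m_V\mathcal A=0$. For $l\ge2$ we get $\mathcal A=0$. For $l=1$ we get $s\mathcal A_a=\partial_a(K\cdot\mathcal A)$. In both cases the perturbation is pure gauge, which proves the second result.

## VII. CONCLUSION

We have proved that Myers-Perry-AdS black holes with $r_h\ge6R$ have no growing gravitational modes, for every $D\ge5$ and all angular momenta. For the simply rotating black hole, the range $|a|\le r_h^2/R$ obtained in [3] for tensor-type perturbations is also stable against vector-type perturbations.

We have not optimized the constant $6$. For positivity of the energy at all spins, it cannot be lowered below $1$: if $r_h<R$, a rotation parameter close to $R$ gives $\Omega R>1$, and data of negative energy exist by [10]. Section V needs only a strictly subluminal $K$, the positivity of $\mathcal S$, and an estimate of the type (16). Any sharpening of these inputs therefore enlarges the stable region directly.

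Our method does not cover the whole Hawking–Reall range, since (16) fails for small static black holes, which have a negative mode [14]. In particular, scalar-type perturbations with $r_h<6R$ are not settled here. Our results also concern only linear mode stability and the sign of the energy. They do not address decay or nonlinear stability.
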